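\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\operatorname{T}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Perfect powers that divide the numbers of tilings of arbitrary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tilings of Aztec diamonds, fortresses and Aztec dungeons are enumerated, up to bounded factors, by powers of $2$, $5$ and $13$ whose exponents grow like the area. We determine when the shape of a region forces such a power to divide its number of tilings. Consider a doubly periodic bipartite lattice with characteristic polynomial $P$, and a prime $p$ dividing no corner coefficient of $P$. We prove that a simply connected shape forces divisibility by $p^{cn^2}$ if and only if its boundary height function is not a sum of height functions belonging to the irreducible factors of $P$ modulo $p$. For dominoes this gives an alternative governed by the wave equation: a shape either forces divisibility by $2^{cn^2}$, or is a limit of regions with an odd number of tilings. We also characterize the finitely many primes that can be forced on a given lattice, and prove a lower bound for the exponent that is attained by Aztec diamonds and fortresses.
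\end{abstract}

\section{Introduction}

A \emph{lattice} divides the plane into polygons, called \emph{cells}. Two cells with a common edge form a \emph{tile}, and a finite connected union of cells is a \emph{region}. We write $\T(R)$ for the number of partitions of $R$ into tiles. All our lattices are doubly periodic, and their cells are colored black and white so that each tile has one cell of each color.

Elkies, Kuperberg, Larsen and Propp \cite{EKLP} found that the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ tilings. Yang \cite{Yang} obtained powers of $5$ for fortresses, and Ciucu \cite{Ciucu03} obtained powers of $13$ for Aztec dungeons. Lai \cite{Lai} constructed lattices on which $7$, $29$, $31$ and $37$ appear, and Ciucu and Lai \cite{CL} proved Blum's formula in powers of $13$ and $14$. For Aztec diamonds with periodic weights, the underlying recurrences have since been related to the spectral curve \cite{BD,BdT}. All these results need a very particular boundary. They leave two questions open: which primes belong to a given lattice, and on which regions do their powers appear?

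Less is known about divisibility for general regions. On the square lattice, Ciucu's Factorization Theorem \cite{Ciucu97} and the channels and billiard paths of Barkley and Liu \cite{BL} give powers of $2$ whose exponents are at most of the order of the perimeter. On the other hand, Cohn, Kenyon and Propp \cite{CKP} showed that $\log\T(R)$ is determined, to the order of the area, by the \emph{shape} of $R$, that is, by its limiting outline and boundary height function. In this paper we ask what the shape says about the prime factors of $\T(R)$.

Section 3 contains the main result. Let $P$ be the characteristic polynomial of the lattice, and let $p$ be a prime dividing none of its corner coefficients. Each irreducible factor of $P$ modulo $p$ has a Newton polygon, and hence its own class of height functions. We prove that a shape forces divisibility by $p^{cn^2}$, for some $c>0$, exactly when its boundary height function is not a sum of functions from these classes (see Theorem \ref{main}).

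In Section 4 we find all primes that are forced by some shape (see Theorem \ref{primes}). They are $2$ on the square lattice, $5$ on the lattice of fortresses, and $2$, $7$, $13$ on the lattice of dungeons. The triangular lattice has none.

Section 5 gives a sharp lower bound for the exponent on lattices such as the first two. It shows that the classical perfect powers survive arbitrary small changes of the boundary. For instance, all regions with the shape of a fortress of order $n$ have numbers of tilings divisible by $5^{n^2/4-o(n^2)}$. We do not compute the forced exponent for every shape, and a particular family of regions may be more divisible than its shape requires.

Several ideas in the proofs come from elsewhere. Kasteleyn cokernels were studied by Kuperberg \cite{Kup}, and modules attached to polygons by Okounkov \cite{Ok}. Cook and Nagel \cite{CN} related lozenge tileability to the semistability of syzygy bundles. Lemma \ref{wronski} is a $p$-adic form of the Wronskian method of Brownawell and Masser \cite{BM}, in the language of filtered spaces of Faltings and W\"ustholz \cite{FW}. Its logarithmic loss of precision is of the kind found by Dwork and Robba \cite{DR}.

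\section{Preliminary results and Comparison Lemma}

Choose coordinates so that $\Z^2$ acts on the lattice by color-preserving translations. Tiles may carry periodic positive integer weights, in which case $\T$ is the weighted count. We assume that there is a $\Z^2$-periodic tiling $\omega_0$. Give each cell $c$ a position $x(c)\in\Z^2$, compatible with translations and equal for the two cells of each tile of $\omega_0$. The \emph{flow} of a periodic tiling is the sum of $x(b)-x(w)$ over its tiles $wb$ in one period, where $w$ is white and $b$ is black.

Let $K(w,b)$ be a periodic Kasteleyn matrix. We identify finitely supported functions on the cells of one color with row vectors of Laurent polynomials in $z=(z_1,z_2)$, a cell at position $x$ carrying the monomial $z^x$. Then $\psi\mapsto\psi K$ is multiplication by a square matrix $K(z)$. The \emph{characteristic polynomial} is $P=\det K(z)$. \emph{We always assume that its Newton polygon $N$ has nonempty interior.} The coefficients of $P$ at the vertices of $N$ are its \emph{corner coefficients}.

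For a convex polygon or segment $N'$, put
\[\|x\|_{N'}=\max_{a\in N'}(a_1x_2-a_2x_1).\]
This function is sublinear in $x$ and additive under Minkowski sums. It need not be even. We omit the subscript when $N'=N$. A continuous function $h$ on a domain $\Omega$ is \emph{$N'$-admissible} if $h(y)-h(x)\le\|y-x\|_{N'}$ whenever $[x,y]\subset\Omega$.

A tiling sends a unit of flow from the white to the black cell of each tile. Its \emph{height function} increases along a lattice path by the flow crossing the path from left to right, minus the same quantity for $\omega_0$. The \emph{rescaling} of a height function $H$ is $H(nx)/n$, taken up to an additive constant. We use the following known facts.

\begin{enumerate}
\item[(F1)] If a finite set of cells $R$ has connected complement and equally many cells of each color, then $\T(R)$ is the absolute value of the corresponding minor of $K$. The coefficient of $z^a$ in $P$ is, up to sign, the total weight of the periodic tilings of flow $a$ \cite{KOS}.
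\item[(F2)] Limits of rescaled height functions are $N$-admissible. Every $N$-admissible function on a polygon $\Omega$ is such a limit, for tilings that cover any prescribed bounded neighborhood of $n\Omega$ \cite{CKP,Kuch}.
\item[(F3)] $P$ is irreducible over $\mathbb C$. Indeed, its amoeba has the largest area allowed by $N$ \cite{KOS}, and the amoeba of a product does not.
\item[(F4)] Every convex polygon with integer vertices and nonempty interior is, up to translation, the polygon $N$ of some lattice \cite{GK}.
\end{enumerate}

A \emph{shape} is a pair $(\Omega,h)$, where $\Omega$ is a closed Jordan domain whose boundary is piecewise smooth without cusps, and $h$ is $N$-admissible on $\Omega$. Only the boundary values of $h$ will matter. A sequence of tileable simply connected regions $R_n$ \emph{has shape} $(\Omega,h)$ if $R_n/n$ eventually contains every compact subset of the interior of $\Omega$, its boundary tends to $\partial\Omega$ in the Hausdorff metric, and its rescaled boundary heights tend uniformly to $h$. With $v_p$ the $p$-adic valuation, the \emph{forced exponent} is
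\[e_p(\Omega,h)=\inf\ \liminf_{n\to\infty}\frac{v_p(\T(R_n))}{n^2},\]
where the infimum is over all sequences of shape $(\Omega,h)$.

\begin{lemma}[Corner Lemma]\label{corner}
Let $a$ be a vertex of $N$, with corner coefficient $c_a$. Let $G_a$ be the graph on the cells whose edges are the tiles used by periodic tilings of flow $a$.

(a) There are a linear form $\lambda$ and a periodic function $y$ on the cells such that the \emph{cost} $\lambda(x(b)-x(w))+y(b)+y(w)$ vanishes on the tiles of $G_a$ and is positive on all other tiles.

(b) The components of $G_a$ are finite, and the product of their numbers of tilings over one period is $|c_a|$.
\end{lemma}

\begin{proof}
Choose $\lambda$ so that its minimum on $N$ is attained only at $a$. Part (a) is strict complementary slackness for the problem of minimizing $\lambda$ of the flow over periodic fractional tilings.

The average of the periodic tilings of flow $a$ is positive on each edge of $G_a$. We can therefore perturb it along any cycle of $G_a/\Z^2$. The cost stays zero, so the flow stays $a$, and the cycle lifts to a closed cycle. Thus each component of $G_a$ projects bijectively onto a component of $G_a/\Z^2$, and (b) follows from (F1).
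\end{proof}

For the rest of this section, $\Omega$ is a simple polygon with vertices $x_1,\dots,x_m=x_0$ in counterclockwise order. Its $i$-th side is $[x_{i-1},x_i]$, and $\Delta_i=x_i-x_{i-1}$. A \emph{chord} is a side or a diagonal. The \emph{slacks} of an $N'$-admissible function $h$ are
\[\sigma_i(h)=h(x_i)-h(x_{i-1})+\|-\Delta_i\|_{N'}\ge0,\qquad \sigma_Z(h)=\sum_{i\in Z}\sigma_i(h).\]
Translating $N'$, and adding the corresponding linear function to $h$, does not change them. Constants $C$ and implied constants may depend on $\Omega$, $p$ and the lattice.

Take the cells that meet the interior of $n\Omega$, add the neighbors of the white ones, and fill in the holes. We call the result the \emph{frame} $U$. All neighbors of its white cells belong to it. Let $B$ be the set of black cells of $U$ that have a neighbor outside $U$. Write $B=J_1\sqcup\dots\sqcup J_m$ according to the nearest side, and put $J_Z=\bigcup_{i\in Z}J_i$. For $I\subset B$ let $\T_I=\T(U\setminus I)$. If a region $R$ contains $U$, then
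\begin{equation}\label{restrict}
\T(R)=\sum_{I\subset B}\T_I\cdot\T\bigl(R\setminus(U\setminus I)\bigr).
\end{equation}

Let $I_0$ be the set for which $\omega_0$ tiles $U\setminus I_0$, and put $r_i=|I_0\cap J_i|+n\|-\Delta_i\|$. The height function of a tiling of $U\setminus I$ extends to $U$ if each cell of $I$ receives its unit of flow from outside. Its increment along the $i$-th side is $|I_0\cap J_i|-|I\cap J_i|+O(1)$. We say that a sequence of sets $I$ \emph{tends to} $h$ if such rescaled height functions do. In that case
\begin{equation}\label{profile}
|I\cap J_i|=r_i-n\sigma_i(h)+o(n).
\end{equation}

We work over a coefficient ring $\Lambda$ of one of three kinds.
\begin{enumerate}
\item[(A)] $\Lambda=O/\pi^k$, where $O$ is the ring of integers of a finite extension $F$ of $\Q_p$, $\pi$ is a uniformizer, and $\lfloor\sqrt n\rfloor\le k=O(n)$. Here $p$ divides no corner coefficient.
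\item[(B)] $\Lambda=\overline{\Q}_p$.
\item[(C)] $\Lambda=\overline{\mathbb F}_p$. Here the corner coefficients are $\pm1$, and $P$ has no repeated factor modulo $p$.
\end{enumerate}
In case (A), \emph{$\dim$ means length divided by $k$}, and $\ord$ is the $\pi$-adic valuation. In the other cases we put $k=0$. The sign $\approx$ denotes equality up to $o(n)+O(k)$.

The corner coefficients are units of $\Lambda$, so multiplication by $P$ adds $N$ to Newton polygons. Since $P\psi=(\psi K)\adj K$, we obtain the \emph{support property}: a finitely supported $\psi$ is supported within $O(1)$ of the convex hull of the support of $\psi K$. In particular, $\psi K=0$ implies $\psi=0$.

Let $M$ be the abelian group generated by the black cells of $U$, with the rows of $K$ indexed by the white cells of $U$ as relations. It has rank $|I_0|$, and it has no $p$-torsion in cases (A) and (C). By (F1), a set $I\subset B$ is a basis of $M\otimes\Q$ exactly when $\T_I\ne0$, and it then generates a subgroup of index $\T_I$. Put
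\[S(Z)=\ker\bigl(\Lambda^{J_Z}\to M\otimes\Lambda\bigr),\qquad S=S(\{1,\dots,m\}).\]
Thus $S(Z)$ consists of the functions $\psi K$ supported on $J_Z$, where $\psi$ is supported in $U$.

\begin{lemma}\label{side}
We have $\dim S\ge|B|-|I_0|$ and $\dim S(i)=|J_i|-r_i+o(n)$. Moreover, some $I$ has $v_p(\T_I)=O(n)$ in case (A), and $\T_I=1$ in case (C).
\end{lemma}

\begin{proof}
The first inequality is clear. The rank of $J_i$ in $M$ is the maximum of $|I\cap J_i|$ over all bases $I$. By (F2) and (\ref{profile}), it is at most $r_i+o(n)$.

Now take a vertex $a$ of $N$ whose linear height function has $\sigma_i=0$, and let $I$ come from a periodic tiling of flow $a$. Then $|I\cap J_i|=r_i+o(n)$. The total cost of a tiling is a sum over its cells, so all tilings of $U\setminus I$ have cost zero and lie in $G_a$. Hence $\T_I$ is a product of divisors of $c_a$ and of $O(n)$ bounded factors from components cut by the boundary. It equals $1$ if $c_a=\pm1$. The kernel of $\Lambda^I\to M\otimes\Lambda$ therefore has length $O(n)$ in case (A), and vanishes in the other cases. So the image of $\Lambda^{J_i}$ has dimension $r_i+o(n)$.
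\end{proof}

We next attach to $\Lambda$ a finite family of smooth projective curves $X_v$, rings $E_v$ and polygons $N_v$. In cases (B) and (C), the index $v$ runs over the irreducible factors of $P$ over $\Lambda$. We take the smooth model, the function field and the Newton polygon of each factor.

In case (A) we use semistable reduction \cite{Liu}. After enlarging $F$, the curve $P=0$ has a regular projective model $X$ over $O$ on which $z_1$ and $z_2$ define morphisms to $\mathbb P^1$. Its special fiber is reduced, with smooth geometrically irreducible components crossing transversally. Let the $X_v$ be the components along which $z_1,z_2$ are units and are not both constant. Let $O_v$ be the local ring of $X$ along $X_v$, and put $E_v=O_v/\pi^k$. Each $X_v$ maps, with some degree $d_v$, onto the curve defined by an irreducible factor of $P$ modulo $\pi$. Let $N_v$ be $d_v$ times the Newton polygon of that factor.

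The $O_v$ are the valuation rings over the minimal primes of $\pi A$, where $A=O[z_1^{\pm1},z_2^{\pm1}]/(P)$. The normalization of $A$ is finite, and $\pi A$ has no embedded primes. It follows that the degrees $d_v$ over one factor add up to its multiplicity, and that
\begin{equation}\label{conductor}
A\cap\bigcap_v\pi^kO_v\subset\pi^{k-C}A.
\end{equation}
In all three cases we may translate the polygons so that $0\in N_v$ and $\sum_vN_v=N$.

Fix a finite set of \emph{special points} $q$ on each $X_v$, containing the crossings and the points on the divisors of $z_1$ and $z_2$. We may enlarge these sets, and we take $F$ large enough to make the points rational. Choose a local parameter $t_q$ of $X_v$ at $q$. In case (A), lift it to $X$ so that the completed local ring is $O[[t_q]]$ or $O[[t_q,s]]/(t_qs-\pi)$. Every element of $E_v$ then has an expansion in $\Lambda((t_q))$, and so it has a pole order at $q$.

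Let $u_q\in\Z^2$ be the pair of pole orders at $q$ of the functions $z_1,z_2$ on $X_v$. By Newton's theorem on branches, each nonzero $u_q$ is an outer normal of $N_v$. Those normal to a given edge add up to a vector of the same length as that edge. Hence, for a segment or convex polygon $Q$,
\[\Per_v(Q):=\sum_q\max_{x\in Q}\langle u_q,x\rangle=\oint_{\partial Q}\|dx\|_{N_v},\]
where $\partial Q$ is traversed counterclockwise, and a segment is traversed in both directions.

Let $L_v(Q)\subset E_v$ consist of the elements that are regular off the special points and have pole order at most $n\max_{x\in Q}\langle u_q,x\rangle+C(k+1)$ at each special point $q$. For large $C$ it contains $z^x$ for all $x$ within a given bounded distance of $nQ$. In case (A) this holds because each $z_i$ is a power of $t_q$ times a unit of $O[[t_q,\pi/t_q^{C'}]]$, for some $C'$. Filtering by powers of $\pi$ and applying Riemann--Roch, we get
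\begin{equation}\label{RR}
\dim L_v(Q)=n\Per_v(Q)+O(k+1).
\end{equation}
In the same way, if $d,d'$ are two sides of a triangle $Q$, then
\begin{equation}\label{RR2}
\dim\bigl(L_v(d)\cap L_v(d')\bigr)\approx n\bigl(\Per_v(d)+\Per_v(d')-\Per_v(Q)\bigr).
\end{equation}

If $f_1+\dots+f_m=0$ and $d$ is a chord from $x_i$ to $x_j$, put $f_d=f_{i+1}+\dots+f_j$, with indices modulo $m$. For each $v$ choose a triangulation $\tau_v$ of $\Omega$ by diagonals, and define
\[Y_v=\Bigl\{f\in E_v^m:\ \sum_if_i=0,\ \ f_d\in L_v(d)\text{ for every chord $d$ of }\tau_v\Bigr\}.\]
Let $Y_v(Z)$ be the submodule on which $f_i=0$ for $i\notin Z$.

\begin{lemma}[Comparison Lemma]\label{compare}
Assume that no side of $\Omega$ is parallel to an edge of $N$. If $I$ tends to $h$, then for every $Z$ and every choice of the triangulations,
\[\dim S(Z)-|J_Z\setminus I|\approx\sum_v\dim Y_v(Z)-n\sigma_Z(h).\]
\end{lemma}

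\begin{proof}
Along a simple factor of $P$, the matrix $\adj K$ has rank one. Let $\varphi_v$ be a column of it that is nonzero on the factor $v$. In case (A), use for all $v$ one column that is nonzero in $A$, which exists by (F3). For a finitely supported function $c$ on the black cells, put $\theta_v(c)=c\varphi_v\in E_v$. Then $\theta_v(\psi K)=0$.

Conversely, suppose that $\theta_v(c)=0$ for all $v$. In cases (B) and (C), $P$ divides $c\adj K$, so $c=\psi K$ for a finitely supported $\psi$. In case (A) the same conclusion holds for $\pi^Cc$. Indeed, apply (\ref{conductor}), and then the Artin--Rees lemma to the ideal of $A$ generated by the entries of the chosen column. They show that a lift of $c$ is congruent, modulo $\pi^{k-C}$, to a vector annihilating that column in $A$. This vector equals $\psi K$ over $F$, and $\psi$ is integral because $K$ is injective modulo $\pi$.

For $c=\psi K\in S$, let $c_i$ be its restriction to $J_i$, and put $f_i=\theta_v(c_i)$. Restricting $\psi$ to one side of a chord $d$ shows that $f_d$ is the image under $\theta_v$ of a function supported within $O(1)$ of $nd$. We thus get a map $\theta:S\to\bigoplus_vY_v$.

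We claim that
\begin{equation}\label{preimage}
\dim\theta^{-1}\Bigl(\bigoplus_vY_v(Z)\Bigr)\approx\dim S(Z)+\sum_{i\notin Z}\dim S(i).
\end{equation}
The preimage contains the direct sum of the modules on the right. Conversely, let $c=\psi K$ be in the preimage, and let $i\notin Z$. In case (A) we restrict to $\pi^C$ times the preimage, which has colength $O(n)$ in it. Then $c_i=\psi'K$, where $\psi'$ is supported within $O(1)$ of the $i$-th side.

Consider a bounded neighborhood of that side, with bounded neighborhoods of its endpoints removed. There $\chi=\psi-\psi'$ satisfies $\chi K=0$, and so $P\chi=0$. Also, $\chi$ vanishes beyond a bounded distance on the outer side. The polynomial $P$ has a single extreme monomial in the normal direction, and its coefficient is a unit. Hence $P\chi=0$ expresses each value of $\chi$ through values lying farther out. After boundedly many steps we find that $\chi=0$ near the side, except at $O(1)$ cells. So $O(1)$ linear conditions on $c$ ensure that $\psi'$ is supported in $U$, that is, $c_i\in S(i)$. This proves (\ref{preimage}).

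For $Z=\emptyset$, formula (\ref{preimage}) and Lemma \ref{side} give
\[\dim\theta(S)\ge n\sum_i\|-\Delta_i\|-o(n)-O(k).\]
On the other hand, build $\tau_v$ from one side by attaching one triangle at a time. Given $f$ on the old chord of a triangle, its values on the two new chords $d,d'$ are determined up to an element of $L_v(d)\cap L_v(d')$. Summing (\ref{RR}) and (\ref{RR2}), we obtain
\[\dim Y_v\le n\sum_i\|-\Delta_i\|_{N_v}+o(n)+O(k).\]
Since $\sum_vN_v=N$, the cokernel of $\theta$ has dimension $\approx0$. Now (\ref{preimage}) gives $\dim S(Z)\approx\sum_{i\in Z}\dim S(i)+\sum_v\dim Y_v(Z)$. The lemma follows from Lemma \ref{side} and (\ref{profile}).
\end{proof}

\section{Shapes that force perfect powers}

Let $p$ divide no corner coefficient, and write $P=P_1\cdots P_s$ as a product of irreducible Laurent polynomials over $\overline{\mathbb F}_p$. Their Newton polygons satisfy $N_1+\dots+N_s=N$. We say that a shape $(\Omega,h)$ \emph{splits at $p$} if
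\[h=h_1+\dots+h_s\quad\text{on }\partial\Omega,\]
where each $h_j$ is $N_j$-admissible on $\Omega$. Multiples of one polygon can be merged or separated, so we may equally use the polygons $N_v$ in this definition.

\begin{theorem}\label{main}
Let $p$ be a prime dividing no corner coefficient, and let $(\Omega,h)$ be a shape.

(a) If the shape does not split at $p$, then $e_p(\Omega,h)>0$.

(b) If it splits at $p$, then some sequence of this shape has $v_p(\T(R_n))=o(n^2)$.

(c) Assume in addition that the corner coefficients are $\pm1$ and that the $P_j$ are pairwise coprime binomials. If the shape splits at $p$, then some sequence of this shape has $p\nmid\T(R_n)$.
\end{theorem}

On the square lattice $P\equiv(1+z_1)(1+z_2)\pmod 2$. The summands $h_1$ and $h_2$ are then constant along the two diagonal directions of the grid, and we obtain the following alternative.

\begin{corollary}
Consider a shape on the square lattice, drawn in the usual coordinates $(x,y)$. If its boundary heights extend to an admissible weak solution of the wave equation $h_{xx}=h_{yy}$, then it is the shape of a sequence of regions with odd numbers of domino tilings. Otherwise there is $c>0$ such that, for every sequence of this shape, $2^{\lfloor cn^2\rfloor}$ divides $\T(R_n)$ for all large $n$.
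\end{corollary}

The proof of Theorem \ref{main} needs three lemmas. In them $\Omega$ is a polygon in \emph{general position}: no three vertices are collinear, and no side is parallel to an edge of $N$.

\begin{lemma}[Cut Lemma]\label{cut}
In case (A), suppose that an $N$-admissible function $h$ does not agree, at the vertices of $\Omega$, with any sum of $N_v$-admissible functions $h_v$. Then there are a set $Z$, triangulations $\tau_v$ and $\eta>0$ such that
\[\sum_v\dim Y_v(Z)\ge n(\sigma_Z(h)+\eta)-O(k).\]
\end{lemma}

\begin{proof}
The slack vectors of the sums $\sum_vh_v$ form a compact convex set that misses $\sigma(h)$. All these vectors have the same coordinate sum as $\sigma(h)$. Hence there is $\alpha\in[0,1]^m$ with
\begin{equation}\label{separate}
\alpha\cdot\sigma(h)<\sum_v\min_{h_v}\alpha\cdot\sigma(h_v).
\end{equation}

Fix $v$, and write $|x|=\|x\|_{N_v}$. Straightening a path never increases its length for $|\cdot|$. So the taut path between two vertices, which consists of chords, is a shortest path. Thus a function on the vertices extends to an $N_v$-admissible function as soon as it satisfies the inequalities along the chords. By linear programming duality, the minimum in (\ref{separate}) is $\sum_i\alpha_i|-\Delta_i|$ minus the least cost of a flow on directed chords. The flow must become a circulation when $\alpha_i$ is added along the $i$-th side, and a unit of flow along $d$ costs $|d|$.

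Choose an optimal flow of least Euclidean length. No two of its chords cross, since otherwise we could exchange their ends and pull the new paths taut. So it is supported on a triangulation $\tau_v$. The circulation is the boundary of a function $y$ on the triangles. Give $y$ the value $\alpha_i$ outside the $i$-th side. The cost is then $\sum_d|(y_{\rm left}-y_{\rm right})d|$, and truncating $y$ to $[0,1]$ does not increase it.

Put $Z_t=\{i:\alpha_i>t\}$, and let $\Omega_t$ be the union of the triangles on which $y>t$. Orient its boundary chords with $\Omega_t$ on the left, and call such a chord \emph{free} if it is a side indexed by $Z_t$. Integrating over level sets, we get
\[\min_{h_v}\alpha\cdot\sigma(h_v)=\int_0^1D_v(t)\,dt,\qquad D_v(t)=\sum_{d\text{ free}}|-d|-\sum_{d\text{ not free}}|d|.\]
By (\ref{separate}), there is $t$ with $\sum_vD_v(t)>\sigma_{Z_t}(h)$.

For each triangle $Q$ of $\Omega_t$, consider the triples of elements of the modules $L_v(d)$ of its sides whose sum is zero. Any such sum lies in $L_v(Q)$. By (\ref{RR}), these triples therefore have dimension at least $n\sum_{d\subset\partial Q}|-d|-O(k)$. Require the two elements on each inner chord of $\Omega_t$ to be opposite, and require the element on each boundary chord that is not free to vanish. Each requirement costs at most $n(|d|+|-d|)+O(k)$ dimensions. The remaining families, extended by zero, are elements of $Y_v(Z_t)$. Hence $\dim Y_v(Z_t)\ge nD_v(t)-O(k)$.
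\end{proof}

For the converse we need upper bounds on $Y_v(Z)$. A \emph{filtration} $\xi$ of a vector space is given by a basis with real weights, where $\xi(f)$ is the least weight of a basis vector occurring in $f$. Its restriction to a subspace $W'$ is again a filtration. We denote the sum of the weights of this restriction by $\deg_\xi W'$. Equivalently, $\deg_\xi W'$ is the least total weight of a nonzero Pl\"ucker coordinate of $W'$.

Fix a triangulation $\tau$, and take $\tau_v=\tau$ for all $v$. On $W=\{f\in\overline{\Q}_p^{\,m}:\sum_if_i=0\}$, each $u\in\R^2$ defines a filtration
\[\xi_u(f)=\min\Bigl\{\max_{x\in d}\langle u,x\rangle:\ d\text{ a chord of }\tau,\ f_d\ne0\Bigr\}.\]
The pole conditions defining $Y_v$ say that the coefficient of $t_q^{-j}$ satisfies the linear equations of the subspace $\{\xi_{u_q}\ge(j-C(k+1))/n\}$. These equations assert that certain partial sums of the $f_i$ are equal. So their rank is the same over every field, and their solutions modulo $\pi^k$ lift to $O$.

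For a polygon $N'$, let $\deg_{N'}W'$ be the sum of $\deg_{\xi_u}W'$ over its outer normals $u$, each normal having the length of its edge. This quantity is additive in $N'$, and $\deg_{N_v}W'=\sum_q\deg_{\xi_{u_q}}W'$.

\begin{lemma}\label{degree}
Let $h_v$ be $N_v$-admissible, and let $W'\subset W$ be a subspace on which $f_i=0$ for $i\notin Z$. Then $\deg_{N_v}W'\le\sigma_Z(h_v)$.
\end{lemma}

\begin{proof}
Let $l$ be a positive integer. By (F4), there is an auxiliary lattice whose polygon is $N'=lN_v+N$, up to translation. The function $lh_v$ is $N'$-admissible. By (F2), some sets $I$ in the frames of this lattice tend to it. Work in case (B), where there is a single module $Y$ by (F3).

Since $\T_I\ne0$, no nonzero element of $S$ is supported on $I$. Thus $\dim S(Z)\le|J_Z\setminus I|$. The Comparison Lemma gives $\dim Y(Z)\le n\sigma_Z(lh_v)+o(n)$, with slacks taken for $N'$. The elements of $Y(Z)$ with values in $W'$ are the sections of a vector bundle of degree $n\deg_{N'}W'+O(1)$. By Riemann--Roch, $\deg_{N'}W'\le\sigma_Z(lh_v)$. Divide by $l$ and let $l\to\infty$.
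\end{proof}

The next lemma transfers such inequalities from characteristic zero to case (A). It fails for $k=1$, because of identities such as $(1+z)^{p^r}=1+z^{p^r}$.

\begin{lemma}[Wronskian Lemma]\label{wronski}
In case (A), let $k=\lfloor\sqrt n\rfloor$ and fix $v$. Let $V\subset F^m$ be a subspace with a filtration $\xi_q$ for each special point $q$, and put $V_O=V\cap O^m$. Assume that $\sum_q\deg_{\xi_q}V'\le0$ for all subspaces $V'\subset V$.

Let $\mathcal H$ consist of the $f\in V_O\otimes E_v$ that are regular off the special points and whose coefficient of $t_q^{-j}$, for all $q$ and $j$, lies in the image of $V_O\cap\{\xi_q\ge(j-Ck)/n\}$. Then $\dim\mathcal H=o(n)$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and subtract it from one of the filtrations. This lowers $\dim\mathcal H$ by at most $(\eta n+1)m$, and gives every nonzero subspace negative total degree. The elements of $\mathcal H$ killed by $\pi$ have length $O(n)$. It therefore suffices to show that the new $\mathcal H$ is killed by $\pi^{k'}$ for large $n$, where $k'=\lfloor\sqrt k\rfloor$.

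Suppose that this fails for infinitely many $n$. Dividing an element by a power of $\pi$, we get $f\in V_O\otimes O_v$ that is nonzero modulo $\pi$ and satisfies all the conditions modulo $\pi^{k'}$.

Let $t$ be the parameter at one special point. The derivation $\partial=d/dt$ preserves $O_v$. After adding finitely many special points with zero filtration, it preserves regularity at all other points. Modulo $\pi^k$, it raises pole orders by $O(k)$. Put
\[\Phi_r=f\wedge\partial f\wedge\dots\wedge\partial^{r-1}f,\qquad o_r=\ord\Phi_r,\qquad\ell=\lceil\log^2n\rceil.\]
We have $o_1=0$ and $o_{m+1}=\infty$. Let $r$ be the least index with $o_{r+1}\ge2o_r+2\ell$. Then $o_r=O(\ell)$. Put $\Psi=\pi^{-o_r}\Phi_r$. Modulo $\pi^{\ell}$, this vector is regular off the special points. In a weighted basis of $V_O$ for $\xi_q$, a coordinate of $\Psi$ of total weight $\rho$ has pole order at most $n\rho+O(k)$ at $q$.

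The vector $\partial^rf$ is congruent modulo $\pi^{o_{r+1}-o_r}$ to a vector in the span of $f,\dots,\partial^{r-1}f$ over the fraction field. Hence $\partial\Psi$ is a scalar multiple of $\Psi$ modulo $\pi^{o_{r+1}-2o_r}$. Let $g$ be a coordinate of $\Psi$ that is a unit of $O_v$, and let $g_1$ be any other coordinate. It follows that
\begin{equation}\label{flat}
\partial(g_1/g)\equiv0\pmod{\pi^{2\ell}}.
\end{equation}

We claim that $g_1/g$ is congruent modulo $\pi^\ell$ to an element of $O$. If not, choose $c\in O$ so that $j=\ord(g_1/g-c)<\ell$ is largest. The reduction of $y=\pi^{-j}(g_1/g-c)$ is a nonconstant function on $X_v$, and it has degree $O(n)$ by the pole bounds. So $y$ has a unit coefficient at some power $t^l$ with $0<|l|=O(n)$. Then $\ord\partial y\le\ord l=O(\log n)$. This contradicts (\ref{flat}) and proves the claim.

Thus $\Psi\equiv g\beta_n\pmod{\pi^\ell}$ for a primitive vector $\beta_n\in\bigwedge^rV_O$. Since $O$ is compact, we may pass to a subsequence on which $r$ is constant and $\beta_n$ converges. The limit satisfies the Pl\"ucker relations, so it represents a nonzero subspace $V'$. At each $q$ it has a nonzero coordinate of weight $\deg_{\xi_q}V'$. The same coordinate of $\beta_n$ has bounded valuation for large $n$. Therefore the reduction of $g$ has pole order at most $n\deg_{\xi_q}V'+O(k)$ at $q$, and it has no other poles. The sum of these bounds is negative for large $n$. This is impossible for a nonzero rational function.
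\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose polygons $\Omega'$ in general position, lying in the interior of $\Omega$ and converging to it, with side lengths tending to zero. Since $\partial\Omega$ is piecewise smooth without cusps, we can arrange that distances inside $\Omega'$ are at most a fixed multiple of Euclidean distances. Admissible functions on these polygons are then uniformly Lipschitz.

\medskip
(a) Suppose that $e_p(\Omega,h)=0$. A diagonal argument gives regions $R_n$ of this shape with $v_p(\T(R_n))=o(n^2)$ along a subsequence. Fix $\Omega'$, and consider its frames. By (\ref{restrict}), some tiling of $R_n$ induces a set $I$ with $v_p(\T_I)=o(n^2)$. Along a further subsequence, the rescaled heights of these tilings converge to an admissible function $h'$ on $\Omega$, equal to $h$ on $\partial\Omega$.

Suppose that $h'$ is not a sum $\sum_vh_v$ at the vertices of $\Omega'$. Lemmas \ref{compare} and \ref{cut} give $Z$ and $\eta>0$ with
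\[\dim S(Z)-|J_Z\setminus I|\ge\eta n-Ck-o(n).\]
The left side is a lower bound for the dimension of the kernel of $\Lambda^I\to M\otimes\Lambda$. The length of that kernel is at most $\ord\T_I$. Taking $k=\lfloor\eta n/2C\rfloor$, we get $\ord\T_I\ge\eta^2n^2/4C-o(n^2)$, a contradiction.

So $h'=\sum_vh_v$ at the vertices of $\Omega'$. As $\Omega'\to\Omega$, the difference $h'-h$ at those vertices tends uniformly to zero. By the Arzel\`a--Ascoli theorem, the shape splits.

\medskip
(b) We may assume that $h=\sum_vh_v$ on all of $\Omega$. Fix $\Omega'$, and put $\mu_i=r_i-n\sigma_i(h)$. It suffices to find $I$ with
\begin{equation}\label{goal}
|I\cap J_i|=\mu_i+o(n)\quad\text{for all }i,\qquad v_p(\T_I)=o(n^2).
\end{equation}
Indeed, the largest component of $U\setminus I$ is a simply connected region whose number of tilings divides $\T_I$. Its rescaled heights tend to $h$ at the vertices of $\Omega'$, and vary along each side by at most a constant times its length. A diagonal argument over $\Omega'$ then gives the required sequence.

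Take $k=\lfloor\sqrt n\rfloor$, and fix $v$ and $Z$. For each $i\in Z$ choose a new special point $q_i$, and require $f_i$ to vanish there to order $n\sigma_i(h_v)$. This cuts out a submodule of $Y_v(Z)$ of codimension at most $n\sigma_Z(h_v)+O(1)$. The filtration at $q_i$ takes the value $-\sigma_i(h_v)$ where $f_i\ne0$, and the value $0$ on the other nonzero vectors. Apply Lemma \ref{degree} to each subspace, with the set of coordinates that do not vanish on it. It gives the hypothesis of the Wronskian Lemma, so the submodule has dimension $o(n)$. Thus
\begin{equation}\label{upper}
\dim Y_v(Z)\le n\sigma_Z(h_v)+o(n).
\end{equation}
Sum over $v$, and apply the Comparison Lemma to any sets tending to $h$, which exist by (F2). We obtain, for every $Z$,
\begin{equation}\label{rado}
\dim\bigl(\text{image of }\Lambda^{J_Z}\text{ in }M\otimes\Lambda\bigr)\ge\sum_{i\in Z}\mu_i-o(n).
\end{equation}

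Write $M_O=M\otimes O$. For integers $0\le\alpha_i\le n$, let $M_\alpha\subset M\otimes F$ be the $O$-module generated by the sets $\pi^{-\alpha_i}J_i$. Filter $(M_\alpha+M_O)/M_O$ by its submodules killed by $\pi^{jk}$. The $j$-th quotient contains a copy of the image in (\ref{rado}) for $Z=\{i:\alpha_i\ge jk\}$. So the total length is at least $\sum_i\alpha_i\mu_i-o(n^2)$, uniformly in $\alpha$. By Lemma \ref{side}, $M_O/(M_O\cap M_\alpha)$ has length $O(n)$. The valuation of the determinant of $M_\alpha$ is the least valuation of a maximal minor of its generators. Hence
\begin{equation}\label{legendre}
\min_I\Bigl(\ord\T_I+\sum_i\alpha_i\bigl(\mu_i-|I\cap J_i|\bigr)\Bigr)\le o(n^2).
\end{equation}
By rounding, this holds for all real $\alpha\in[0,n]^m$.

For $\nu\in\Z^m$, let $\gamma(\nu)\ge0$ be the least value of $\ord\T_I$ with $|I\cap J_i|=\nu_i$ for all $i$. Let $\bar\gamma$ be the convex envelope of $\gamma$. By (\ref{legendre}) and the minimax theorem, some real vector $\nu$ satisfies
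\[\bar\gamma(\nu)+n\sum_i\max(\mu_i-\nu_i,0)=o(n^2).\]
Since $\sum_i\nu_i=|I_0|=\sum_i\mu_i$, we have $\nu=\mu+o(n)$.

The valuations of the maximal minors of a matrix form a valuated matroid. Consequently $\gamma$, which is obtained from it by aggregating coordinates, is M-convex, and therefore integrally convex \cite[Chapter 6]{Murota}. This means that $\bar\gamma(\nu)$ is a convex combination of values of $\gamma$ at integer points within distance $1$ of $\nu$ in each coordinate. One of these points gives (\ref{goal}).

\medskip
(c) Work in case (C). Each $X_v$ is a projective line, and $u_q\ne0$ at only two points. Two filtrations have a common weighted basis. So $Y_v(Z)$ is the space of sections of a sum of line bundles. Its dimension is $n\max_{W'}\deg_{N_v}W'+O(1)$, where $W'$ runs over the subspaces supported on $Z$, now taken over $\overline{\mathbb F}_p$. The maximum depends only on the dimensions of the intersections of the steps of the two filtrations. As noted above, these do not depend on the field. Hence Lemma \ref{degree} gives (\ref{upper}), and (\ref{rado}) follows over $\overline{\mathbb F}_p$.

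By Rado's theorem on independent transversals, some independent subset of $B$ has at least $\mu_i-o(n)$ elements in each $J_i$. By Lemma \ref{side}, it extends to a basis $I\subset B$ of $M\otimes\overline{\mathbb F}_p$. This set satisfies (\ref{goal}), and $p\nmid\T_I$.
\end{proof}

\section{The primes of a lattice}

Call $p$ a \emph{prime of the lattice} if $e_p(\Omega,h)>0$ for some shape.

\begin{theorem}\label{primes}
A prime $p$ is a prime of the lattice if and only if it divides a corner coefficient, or $P$ has an irreducible factor over $\overline{\mathbb F}_p$ whose Newton polygon is not a translate of a positive multiple of $N$. Every lattice has finitely many such primes.
\end{theorem}

\begin{proof}
Suppose that $p$ divides the corner coefficient $c_a$. Let $\Omega$ be the unit square, with the linear height function of flow $a$. The average flow of a tiling of $R_n$ is determined by the boundary heights, and it tends to $a$. So the total cost in the Corner Lemma is $o(n^2)$. Hence all but $o(n^2)$ of the components of $G_a$ inside $R_n$ are unions of tiles. Group the tilings by the set of these components and by the tiles outside them. The weight of each group is divisible by $c_a^{\,n^2-o(n^2)}$, and so $e_p>0$.

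Now let $p$ divide no corner coefficient. If each $N_j$ is a translate of a positive multiple of $N$, then every $h$ splits into multiples of itself, up to linear functions. In that case $p$ is not a prime of the lattice, by Theorem \ref{main}(b). By Theorem \ref{main}(a), it remains to show the converse: if every shape splits, then each $N_j$ has this form. Write $|x|=\|x\|_{N_j}$.

Consider a convex quadrilateral with consecutive sides $a,-d,b,-c$, such that $\|a\|+\|b\|=\|c\|+\|d\|$. Its vertices are $0$, $a$, $a-d$ and $c$. The admissible function
\[h(x)=\min\bigl(\|x\|,\ \|a\|-\|d\|+\|x-a+d\|\bigr)\]
has the largest allowed increment along each of $a,b,c,d$. Each summand $h_j$ must have the same property. Therefore
\begin{equation}\label{quad}
|a|+|b|=|c|+|d|.
\end{equation}
For parallelograms, this says that $|x|+|-x|=\kappa(\|x\|+\|-x\|)$ for a constant $\kappa>0$.

Take an open convex cone $\Gamma$ on which $\|\cdot\|$ is linear. Translate $N$ and its summands so that all their functions vanish on $\Gamma$. Then $0\le|x|\le\|x\|$ everywhere, and $|x|=\kappa\|x\|$ on $-\Gamma$. Let $a\notin-\Gamma$ satisfy $\|a\|>0$. Choose $b,-c\in\Gamma$, with $b$ not parallel to $a$, so that the direction of $-c$ lies strictly between those of $b$ and $a$. Scale $c$ so that $\|c\|=\|a\|$, and take $b$ so long that $d=a+b-c\in\Gamma$. Now (\ref{quad}) gives $|a|=|c|=\kappa\|a\|$. Thus $N_j=\kappa N$.

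Finally, an absolutely irreducible polynomial stays absolutely irreducible modulo all but finitely many primes. The last assertion follows from (F3).
\end{proof}

Listing the periodic tilings of the classical lattices gives the polynomials below, up to a monomial factor and the signs of the variables.
\[
\begin{array}{l|l|l}
\text{lattice}&P&\text{primes}\\\hline
\text{triangular}&1+z_1+z_2&\text{none}\\
\text{square}&(1+z_1)(1+z_2)-2z_1z_2&2\\
\text{fortress}&5-(z_1+z_2)(1+z_1^{-1}z_2^{-1})&5\\
\text{dungeon}&13-(1+z_1)(1+z_2)(1+z_1^{-1}z_2^{-1})&2,\ 7,\ 13\\
&\quad=14-(1+z_1+z_1z_2)(1+z_1^{-1}+z_1^{-1}z_2^{-1})&
\end{array}
\]
The last column is complete. In each case a factorization must contain a binomial or consist of two trinomials, and such factors are determined by the boundary coefficients of $P$. The corner coefficients are $\pm1$, so Theorem \ref{main} applies to every prime on these lattices. The bases $13$ and $14$ in Blum's formula correspond to the two decompositions of a hexagon: as a sum of three segments, and as a sum of two triangles.

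\section{Regions close to Aztec diamonds and fortresses}

\begin{theorem}\label{sharp}
Let $p$ divide no corner coefficient. Suppose that $P\equiv P'P''\pmod p$, where $P'$ and $P''$ have integer coefficients and their Newton polygons are segments $N'$ and $N''$ with $N'+N''=N$. Let $(\Omega,h)$ be a shape. Let $x_1x_2x_3x_4$ be a parallelogram in $\Omega$ whose vertices lie on $\partial\Omega$ and whose sides are parallel to those of $N$. Then
\[e_p(\Omega,h)\ge\frac{\bigl(h(x_1)-h(x_2)+h(x_3)-h(x_4)\bigr)^2}{2\operatorname{area}(N)}.\]
\end{theorem}

\begin{proof}
Write $D$ for the alternating sum and $\mathcal A$ for the area of $N$. After relabeling, we may assume that $D>0$ and that the sides $[x_1,x_2]$ and $[x_3,x_4]$ are parallel to $N''$. Shrink the parallelogram slightly, and use (\ref{restrict}) as in the proof of Theorem \ref{main}(a). It then suffices to bound $v_p(\T_I)$ for sets $I$ that tend to $h$ in the frame of the parallelogram. Take $\Lambda=\Z/p^k$ with $k=\lfloor nD/\mathcal A\rfloor$, and take $Z=\{2,4\}$. With $b=\|\Delta_2\|+\|-\Delta_2\|$, we have $\sigma_Z(h)=b-D$.

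Call the lines of $\Z^2$ parallel to $N'$ \emph{rows}. Let $\Sigma$ be the infinite strip of rows that meet the dilated parallelogram, with a large bounded number of rows removed on each side. Let $\mathcal X$ be the module of functions $\chi:\Z^2\to\Lambda$ that are supported in $\Sigma$ and satisfy $P\chi=0$.

Write $P=P'P''+pP'''$, where $P'''$ is supported in $N$. For $0\le j<k$, take $g_0$ with $P'g_0=0$ and with $(P'')^jg_0$ supported in $\Sigma$. There are $nb-\mathcal Aj-O(1)$ free parameters in $g_0$. Solve $P'g_{l+1}=-P'''g_l$ row by row, taking zero on the rows where the right side vanishes. Then
\[P\sum_{l=0}^jp^l(P'')^{j-l}g_l=p^{j+1}P'''g_j,\]
and the sum is supported in $\Sigma$. So $p^{k-j-1}$ times the sum belongs to $\mathcal X$, and its leading term is $p^{k-j-1}(P'')^jg_0$.

A solution of $P'g=0$ is determined by its values on a band of bounded width parallel to $N''$. Take such a band through the middle of the parallelogram. The restriction of $\mathcal X$ to this band has length at least
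\begin{equation}\label{beam}
\sum_{j<k}\bigl(nb-\mathcal Aj-O(1)\bigr)\ge knb-\mathcal Ak^2/2-O(n).
\end{equation}

Choose a row of $\adj K$ with an entry $\rho$ that is not divisible by $P$. Multiply $\chi\in\mathcal X$ by this row, restrict to $U$, and apply $K$. The result lies in $S(Z)$. If it lies in $S(2)\oplus S(4)$, then $\rho\chi=0$ in the middle third of the strip inside the parallelogram, by the support property. Since $P$ and $\rho$ are coprime, the ideal they generate contains a nonzero integer polynomial supported on a line parallel to $N''$. The function $\chi$ has finite support on every such line. It follows that $p^C\chi=0$ on the band.

So $S(Z)/(S(2)\oplus S(4))$ also has length at least (\ref{beam}), up to $O(n)$. By Lemma \ref{side} and (\ref{profile}), the elements of $S(Z)$ supported on $I$ have length at least
\[knb-\frac{\mathcal Ak^2}{2}-kn(b-D)-o(n^2)=\frac{n^2D^2}{2\mathcal A}-o(n^2).\]
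This length is at most $v_p(\T_I)$.
\end{proof}

The theorem applies to the square lattice at $2$ and to the lattice of fortresses at $5$. It also applies, at $7$ and $37$, to the $4\times4$ weight pattern $B_1$ to which Lai reduces his regions $S^{(1)}_n$ \cite[Section 5]{Lai}. We double its entries to make them integers. Expanding the $4\times4$ determinant shows that $P$ is then a monomial multiple of
\[\tfrac43\Bigl((3z_1+3z_1^{-1}-10)(3z_2+3z_2^{-1}-10)-7\cdot37\Bigr).\]

\begin{corollary}
Let $R_n$ be any sequence of regions with the same shape as one of the following families.

(a) For the Aztec diamonds of order $n$, we have $v_2(\T(R_n))\ge n^2/2-o(n^2)$.

(b) For the fortresses of order $n$, we have $v_5(\T(R_n))\ge n^2/4-o(n^2)$.

(c) For the Aztec diamonds of order $n$ with weight pattern $2B_1$, we have $v_p(\T(R_n))\ge n^2/8-o(n^2)$ for $p=7$ and $p=37$.

None of the three constants can be increased.
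\end{corollary}

\begin{proof}
In each case $\Omega$ is a translate of $sN$ for some $s>0$, and the slack vanishes on two opposite sides. Thus $D=s\mathcal A$, and Theorem \ref{sharp} gives $e_p\ge\operatorname{area}(\Omega)/2$. Measured in periods, the three areas are $1$, $1/2$ and $1/4$. The exact formulas of \cite{EKLP}, \cite{Yang} and \cite{Lai} attain the bounds.
\end{proof}

\end{document}
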